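# Optimal visible compression of generic mixed signal states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horodecki expressed the optimal rate of visible compression as a minimum of entropy over extensions of arbitrarily long signal sequences. We evaluate this minimum for generic sources. In dimension $d$ the rate never exceeds $(1-\bar g)\log d+\log 3$, where $\bar g$ is an explicit function of the spectra of the signals. We prove a converse showing that this formula is correct to within a constant number of qubits for all ensembles invariant under a unitary 2-design, and for most ensembles of at least $d^2\ln d$ states. For unitarily invariant ensembles of rank at most $d/2$, and for all ensembles close to them, the rate is exactly the von Neumann entropy of the average state, although the Holevo quantity can be one bit. We also reduce the regularized entanglement of purification of any bipartite state to visible compression.

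---

How many qubits per signal are needed to reproduce the output of a source of mixed states, if the sender knows which states were emitted? For pure signals the answer is the von Neumann entropy $S(\bar\rho)$ of the average state, whether or not she has this knowledge [1,2]. For mixed signals the *blind* problem, in which she does not, was solved by Koashi and Imoto [3]. In the *visible* problem the optimal rate lies between the Holevo quantity $\chi$ and $S(\bar\rho)$ [4,5], and these bounds can differ by almost $\log d$.

Horodecki [6] proved that it is optimal to replace long sequences of signals by *extensions* of least total entropy, and then to apply Schumacher compression. Hayashi [7] identified the resulting rate with the regularized entanglement of purification [8] of a classical-quantum state. The formula still contains a minimization in unbounded dimension and a limit. The entanglement of purification is now known to be nonadditive [9], so a calculation for one signal does not settle the rate. Its value has been known only for special ensembles.

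Three lines of work come closest to ours. Polloreno [10] determined when $\chi$ is attainable with free shared randomness, and proved that otherwise there is a positive gap, without evaluating it. For a *single* signal, normalized projectors onto random subspaces require $\log d-O(1)$ qubits [11,12], but these bounds do not apply to block codes. Levin and Smith [13] found an additive lower bound on the regularized entanglement of purification. It involves an ancilla of unbounded dimension, and they evaluated it for a few special states.

In this paper we remove both the limit and the minimization for generic ensembles. Theorem 1 gives the rate by an explicit formula, with an error that is independent of $d$ when the eigenbases are evenly spread. Theorem 2 gives the exact rate for a class of ensembles that is stable under perturbation. Theorem 3 shows that an exact formula for all ensembles would also determine the regularized entanglement of purification of every bipartite state.

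Let us fix the notation. Logarithms are binary. The signals $\rho_x$ of an ensemble $\mathcal E$ act on $B=\mathbb C^d$, $d\ge2$, and $\pi=\mathbb 1/d$. The label $X$ may be discrete or continuous, $\mathbb E$ denotes the average over it, and $\bar\rho=\mathbb E\rho_x$. An extension of $\mathcal E$ is a family of states $\omega_x$ on $BU$, with $U$ finite dimensional, such that $\mathrm{Tr}_U\omega_x=\rho_x$. We put $\omega=\mathbb E\omega_x$ and $\tau=\mathrm{Tr}_B\omega$, and restrict $U$ so that $\tau>0$. In terms of the relative entropy $D$,

$$
I(U{:}B)=D(\omega\|\bar\rho\otimes\tau),\qquad
I(U{:}XB)=\mathbb E D(\omega_x\|\rho_x\otimes\tau)=S(\tau)+\mathbb ES(\rho_x)-\mathbb ES(\omega_x).
$$

For a matrix $M$ we write $|M\rangle\!\rangle=\sum_{jk}M_{jk}|j\rangle|k\rangle$.

Let $R(\mathcal E)$ be the least number of qubits per signal for which the average fidelity of whole blocks can tend to one, without shared randomness or entanglement. The theorem of Refs. [6,7] reads

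$$
R(\mathcal E)=\lim_{N\to\infty}\frac1N\inf S(B^NU),\tag{1}
$$

where the infimum runs over extensions of the ensemble of sequences of length $N$. The proof in Ref. [6] does not depend on the number of signal states. The bound on the ancilla that it needs holds because a decoder for a $K$-dimensional message requires at most $Kd^N$ Kraus operators.

We need two lemmas. The first is the bound of Levin and Smith [13], whose proof we recall to cover continuous labels.

**Lemma 1.** $R(\mathcal E)\ge\inf\{S(B|U)+\frac12I(U{:}XB)\}$, where the infimum runs over extensions of single signals.

**Proof.** Take an extension of sequences and put $U_i=UB^{<i}$. Averaging over the other labels gives an extension of $\mathcal E$ on $B_iU_i$. We have $S(B^N|U)=\sum_iS(B_i|U_i)$. The chain rule, independence of the letters and data processing give

$$
2S(U)\ge I(U{:}X^NB^N)=\sum_iI(UX^{<i}B^{<i}{:}X_iB_i)\ge\sum_iI(U_i{:}X_iB_i).
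$$

Now use $S(B^NU)=S(B^N|U)+S(U)$ and Eq. (1). ∎

The second lemma says that forgetting a random subspace destroys more than half of the correlation with any quantum system. Its data processing step resembles those used for other purposes in Refs. [10,14].

**Lemma 2.** Let $(P,Q)$ be a random pair of mutually orthogonal projectors of rank $s$ on $B$, with the same distribution as $(Q,P)$. Suppose that for every operator $Y$

$$
\mathbb E\,(P-Q)Y(P-Q)=\frac{2s}{d^2-1}\Big(\mathbb 1\,\mathrm{Tr}\,Y-\frac Yd\Big).\tag{2}
$$

Let $\omega_{PQ}$ be states on $BU$ supported in the range of $P\otimes\mathbb 1$. Put $\omega=\mathbb E\omega_{PQ}$ and $\tau=\mathrm{Tr}_B\omega$. Then

$$
D(\omega\|\pi\otimes\tau)\le\eta\;\mathbb E D\Big(\omega_{PQ}\Big\|\frac Ps\otimes\tau\Big),\qquad \eta=\frac{d^2-1}{2d^2-1}<\frac12 .
$$

Condition (2) holds for a Haar distributed pair, by Schur's lemma.

**Proof.** Put $K=P-Q$, $\sigma=\pi\otimes\tau$ and $\hat\omega=\frac12(\omega_{PQ}+\omega_{QP})$. Then $K\hat\omega K=\hat\omega$, $\mathbb E\hat\omega=\omega$ and $\mathbb ES(\hat\omega)=1+\mathbb ES(\omega_{PQ})$.

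Apply the channel with Kraus operators $K$ and $\mathbb 1-P-Q$. It gives $D(\hat\omega\|\omega)\ge D(\hat\omega\|K\omega K)$. By (2), $\mathbb EK\omega K=(2s/d)\sigma'$, where $\sigma'=(d^2\sigma-\omega)/(d^2-1)$. Joint convexity therefore yields

$$
S(\omega)-\mathbb ES(\omega_{PQ})-1=\mathbb ED(\hat\omega\|\omega)\ge\log\frac d{2s}+D(\omega\|\sigma').
$$

Since $\sigma=(1-d^{-2})\sigma'+d^{-2}\omega$, convexity also gives $D(\omega\|\sigma')\ge\frac{d^2}{d^2-1}D(\omega\|\sigma)$. The claim follows from the identity

$$
\mathbb ED\Big(\omega_{PQ}\Big\|\frac Ps\otimes\tau\Big)=D(\omega\|\sigma)+S(\omega)-\mathbb ES(\omega_{PQ})-\log\frac ds .\qquad∎
$$

We now define the quantities in the main result. For a state $\rho$ with eigenvalues $\lambda_1,\dots,\lambda_d$, let

$$
g(\rho)=\max_{\theta\ge0}\Big\{\frac{d\theta^2}2-\sum_j\big(\theta-\sqrt{\lambda_j}\big)_+^2\Big\},\qquad \bar g=\mathbb E\,g(\rho_x).
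$$

The derivative of the bracket is $2\theta[\sum_j\min(1,\sqrt{\lambda_j}/\theta)-d/2]$. This leads to two cases.

- If $\rho$ has rank $r>d/2$, the maximizer $\theta$ is the water level at which the numbers $q_j=\min(1,\sqrt{\lambda_j}/\theta)$ sum to $d/2$.
- If $r\le d/2$, we take $\theta=0$, so $g=0$. We then put $q_j=1$ on the support of $\rho$ and $q_j=(d/2-r)/(d-r)$ on its kernel.

Let $q$ be the operator with eigenvalues $q_j$ in the eigenbasis of $\rho$. Its inverse will be taken on the support of $\rho$. In both cases

$$
\mathrm{Tr}\,q=\frac d2,\qquad \theta^2\le\frac4d,\qquad g=\theta^2\,\mathrm{Tr}\,q(\mathbb 1-q)=\mathrm{Tr}\,\rho\,(q^{-1}-\mathbb 1)\le1.\tag{3}
$$

The bound on $\theta$ follows from $\sum_j\sqrt{\lambda_j}\le\sqrt d$.

Next let $f=\max(\mathbb 1,d\rho/4)$, defined eigenvalue by eigenvalue. By (3), $f_j=1$ whenever $q_j<1$. For real $t$ put $z=(1+it)/2$ and

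$$
c_t=\frac2d\,\mathrm{Tr}\,qf^z,\qquad K_t(\rho)=qf^z-c_t(\mathbb 1-q).
$$

Convexity of $|\cdot|^2$ and the bound $f\le\mathbb 1+d\rho/4$ give

$$
\mathrm{Tr}\,K_t=0,\qquad |c_t|^2\le\frac2d\mathrm{Tr}\,qf\le\frac32,\qquad \mathrm{Tr}\,K_t^\dagger K_t\le\frac{3d}2.\tag{4}
$$

Let $\beta(t)$ be the probability density proportional to $1/(1+\cosh\pi t)$, where $\pi$ is here the number. The *anisotropy* of the ensemble is

$$
\Gamma=d\int\beta(t)\,n_t\,dt,\qquad n_t=\big\|\,\mathbb E\,|K_t(\rho_x)\rangle\!\rangle\langle\!\langle K_t(\rho_x)|\,\big\|_\infty .
$$

It is small when the operators $K_t(\rho_x)$ point in all directions.

**Theorem 1.** For every ensemble,

$$
(1-\bar g)\log d-\log(11+2\Gamma)\;\le\;R(\mathcal E)\;\le\;(1-\bar g)\log d+\log3 .\tag{5}
$$

Moreover:

(a) If the distribution of $\rho_X$ is invariant under conjugation by a unitary 2-design, then $\Gamma\le2$.

(b) Let $\mathcal E$ consist of $m\ge d^2\ln d$ equiprobable states, obtained from arbitrary states by independent Haar random rotations. Then the expectation of $\Gamma$ is at most $6.5$.

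**Remarks.** (1) Case (a) includes all ensembles invariant under the unitary group or the Clifford group. There (5) confines $R$ to an interval shorter than $5.5$ qubits, for all dimensions and all spectra. In case (b), Markov's inequality shows that with probability at least $1-\delta$ the error term on the left is at most $\log(24/\delta)$.

(2) The upper bound uses extensions of single signals. In these cases, therefore, collective extensions save only a bounded number of qubits per signal.

(3) For normalized projectors of rank $r$ one has $g=(2r/d-1)_+$. For Haar random subspaces we obtain

$$
R=\min\{1,\;2(1-r/d)\}\log d+O(1),\qquad\text{while}\qquad\chi=\log(d/r).
$$

Thus the single-signal value $\log d-O(1)$ of Refs. [11,12] survives block coding at fixed $r/d\le\frac12$, and fails at fixed $r/d>\frac12$.

(4) The number of states in (b) is optimal up to the logarithm. For $m$ normalized projectors of rank $d/2$, the purifications $|\sqrt{\rho_x}\rangle\!\rangle$ have half of their weight on $|\mathbb 1\rangle\!\rangle$. Hence $R\le1+\frac12\log m$.

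**Proof.** We begin with the upper bound. Alice purifies the part $\theta^2q^2=\min(\rho_x,\theta^2)$ of the signal and leaves the remainder mixed. With $U=\mathbb C^d\oplus\mathbb C|\!\perp\rangle$, the extension is

$$
\omega_x=\theta^2|q\rangle\!\rangle\langle\!\langle q|+(\rho_x-\theta^2q^2)\otimes|\!\perp\rangle\langle\perp\!| .
$$

Split $BU$ into the span of $|\mathbb 1\rangle\!\rangle$, its complement in $\mathbb C^d\otimes\mathbb C^d$, and $B\otimes|\!\perp\rangle$. These subspaces have dimensions $1$, $d^2-1$ and $d$. The weights of $\omega_x$ on them are

$$
w_0=\frac{d\theta^2}4,\qquad w_1=\theta^2\mathrm{Tr}\,q^2-w_0,\qquad w_2=1-\theta^2\mathrm{Tr}\,q^2 .
$$

By (3), $2w_1+w_2=1-g$. Pinching $\omega$ onto the three subspaces gives $S(\omega)\le\log3+(1-\bar g)\log d$. Products of this extension prove the upper bound.

For the lower bound we take an arbitrary extension and estimate the expression in Lemma 1. The idea is to imitate the reflection $P-Q$ of Lemma 2 in a larger space, at a cost governed by $g$.

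We use Lieb's triple matrix inequality [15] in the form of Sutter, Berta and Tomamichel [16]. Combined with the Gibbs variational principle, it states that for a state $\Omega$ and positive definite $M_1,M_2,M_3$,

$$
S(\Omega)+\sum_{i=1}^3\mathrm{Tr}\,\Omega\log M_i\le\log Z,\qquad Z=\int\beta(t)\,\mathrm{Tr}\big[M_1M_2^{z}M_3M_2^{\bar z}\big]dt.\tag{6}
$$

By continuity, $M_1$ and $M_3$ may be singular if their supports contain that of $\Omega$.

Fix $x$ such that the support of $\omega_x$ lies in that of $\omega$, as is true for almost all $x$. Let $q,f,g,c_t,K_t$ refer to $\rho_x$. Introduce a space $H$ with orthonormal basis $e_0,\dots,e_d$, and the unit vector $h=\sum_{k\ge1}\sqrt{2q_k/d}\,e_k$. Define a positive operator on $BH$ and four isometries from $B$ to $BH$:

$$
W=f\otimes|e_0\rangle\langle e_0|+\mathbb 1\otimes\sum_{k\ge1}f_k|e_k\rangle\langle e_k|,
$$

$$
J_\pm=\sqrt q\otimes e_0\pm\sqrt{\mathbb 1-q}\otimes h,\qquad L_\pm=\sqrt{\mathbb 1-q}\otimes e_0\mp\sqrt q\otimes h .
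$$

For either sign, $J_\pm$ and $L_\pm$ have orthogonal ranges, whose sum contains $B\otimes e_0$. Direct multiplication gives

$$
\begin{aligned}
J_+^\dagger W^zJ_-&=K_t,\\
L_+^\dagger W^zJ_-=J_+^\dagger W^zL_-&=\sqrt{q(\mathbb 1-q)}\,(f^z+c_t),\\
L_+^\dagger W^zL_-&=(\mathbb 1-q)f^z-c_tq .
\end{aligned}\tag{7}
$$

The operators in the last two lines have squared norm at most $3/2$. This follows from (4) and the fact that $f_j=1$ whenever $q_j<1$.

Put $w=1/(1+g)$. By (3),

$$
\Omega=w\,q^{-1/2}\omega_xq^{-1/2}\otimes|e_0\rangle\langle e_0|
$$

is a state on $BHU$. For both signs it satisfies

$$
J_\pm^\dagger\Omega J_\pm=w\,\omega_x,\qquad L_\pm^\dagger\Omega L_\pm=w\sqrt{q^{-1}-\mathbb 1}\;\omega_x\sqrt{q^{-1}-\mathbb 1}=:(1-w)\,\xi .
$$

Here $\xi$ is a state on $BU$, which may be chosen arbitrarily if $w=1$. We apply (6) with

$$
M_1=J_+\omega J_+^\dagger+L_+(\pi\otimes\xi^U)L_+^\dagger,\qquad M_2=W\otimes\tau^{-1},\qquad M_3=J_-\omega J_-^\dagger+L_-(\pi\otimes\tau)L_-^\dagger .
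$$

The supports of $M_1$ and $M_3$ contain that of $\Omega$, because they contain the supports of its diagonal blocks.

A projective measurement does not increase entropy on average [17], so $S(\Omega)\ge wS(\omega_x)+(1-w)S(\xi)$. Using $\Omega^U=w\omega_x^U+(1-w)\xi^U$ and $q^{-1}\log f=\log f$ on the support of $\rho_x$, we find

$$
\begin{aligned}
\mathrm{Tr}\,\Omega\log M_1&=w\,\mathrm{Tr}\,\omega_x\log\omega-(1-w)\,[\log d+S(\xi^U)],\\
\mathrm{Tr}\,\Omega\log M_2&=w\,\mathrm{Tr}\,\rho_x\log f-w\,\mathrm{Tr}\,\omega_x^U\log\tau-(1-w)\,\mathrm{Tr}\,\xi^U\log\tau,\\
\mathrm{Tr}\,\Omega\log M_3&=w\,\mathrm{Tr}\,\omega_x\log\omega-(1-w)\,[\log d-\mathrm{Tr}\,\xi^U\log\tau].
\end{aligned}
$$

Define

$$
F_x=S(\omega_x)+2\,\mathrm{Tr}\,\omega_x\log\omega-\mathrm{Tr}\,\omega_x^U\log\tau+\mathrm{Tr}\,\rho_x\log f .
$$

Since $S(\xi)-S(\xi^U)\ge-\log d$, inequality (6) becomes $wF_x-3(1-w)\log d\le\log Z_x$. Dividing by $w$ and using $0\le g\le1$ gives

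$$
F_x\le(2g-1)\log d+(1+g)\log(dZ_x)\le(2g-1)\log d+2\log(1+dZ_x).\tag{8}
$$

It remains to average $Z_x$. Put $\tilde\omega_t=\tau^{-z}\omega\tau^{-\bar z}$. This operator is positive, does not depend on $x$, and satisfies $\mathrm{Tr}_B\tilde\omega_t=\mathbb 1_U$. The trace in (6) is a sum of four terms, one for each operator in (7). Writing $G$ and $G'$ for the operators in the second and third lines of (7), the terms are

$$
\mathrm{Tr}[\omega K_t\tilde\omega_tK_t^\dagger],\quad \mathrm{Tr}[(\pi\otimes\xi^U)G\tilde\omega_tG^\dagger],\quad \mathrm{Tr}[\omega\,(G\pi G^\dagger\otimes\mathbb 1)],\quad \mathrm{Tr}[\pi G'\pi G'^\dagger].
$$

Each of the last three is at most $3/(2d)$.

For the first, the map $Y\mapsto\mathbb EK_tYK_t^\dagger$ has Choi matrix at most $n_t\mathbb 1$, and $\mathbb 1$ is the Choi matrix of $Y\mapsto\mathbb 1\,\mathrm{Tr}\,Y$. Hence $\mathbb EK_t\tilde\omega_tK_t^\dagger\le n_t\mathbb 1_{BU}$, and the first term averages to at most $n_t$. Altogether $d\,\mathbb EZ_x\le\Gamma+\frac92$.

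Finally, $f\ge d\rho_x/4$ implies $\mathrm{Tr}\,\rho_x\log f\ge\log d-2-S(\rho_x)$. Averaging (8) and using concavity of the logarithm, we obtain

$$
\begin{aligned}
2S(B|U)+I(U{:}XB)&=2S(\omega)-S(\tau)-\mathbb ES(\omega_x)+\mathbb ES(\rho_x)\\
&\ge\log d-2-\mathbb EF_x\\
&\ge2(1-\bar g)\log d-2\log(11+2\Gamma).
\end{aligned}
$$

Lemma 1 now gives the lower bound in (5).

To prove (a), note that $K_t(u\rho u^\dagger)=uK_t(\rho)u^\dagger$ and that $K_t$ is traceless. Twirling by a 2-design therefore makes $\mathbb E|K_t\rangle\!\rangle\langle\!\langle K_t|$ a multiple of the projector orthogonal to $|\mathbb 1\rangle\!\rangle$. By (4), $n_t\le\frac{3d}{2(d^2-1)}\le\frac2d$, so $\Gamma\le2$.

For (b) we use the matrix Chernoff bound [18]. For independent positive $n\times n$ matrices $Y_k$ of norm at most $\ell$, it states that

$$
\mathbb E\Big\|\sum_kY_k\Big\|\le(e-1)\Big\|\sum_k\mathbb EY_k\Big\|+\ell\ln n .
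$$

Here the expectation is over the rotations, $n=d^2$ and $\ell=3d/(2m)$. By the calculation in (a), the norm on the right is at most $2/d$. The expectation of $\Gamma$ is thus at most $2(e-1)+3d^2\ln d/m<6.5$. ∎

For signals of rank at most $d/2$ the constant in (5) can be removed altogether. For $d=2^n$, define the *Pauli ensemble* as the uniform distribution on the $2(d^2-1)$ states $(\mathbb 1\pm\Sigma)/d$, where $\Sigma\ne\mathbb 1$ is a tensor product of Pauli matrices.

We say that $\mathcal E$ is *$\epsilon$-close* to $\mathcal E_0$ if it can be converted into $\mathcal E_0$ with little disturbance. Precisely, there must be an instrument on $B$, depending on $x$, with two properties. First, its outcome and output state form the ensemble $\mathcal E_0$ when its input is $\mathcal E$. Second, for every $x$, its sum $\Theta_x$ over outcomes is within $\epsilon$ of the identity channel in diamond norm.

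**Theorem 2.** For every $d$ there is $\epsilon_d>0$ with the following property. Let $\mathcal E_0$ be a unitarily invariant ensemble of states of rank at most $d/2$, or the Pauli ensemble. Then every ensemble $\mathcal E$ that is $\epsilon_d$-close to $\mathcal E_0$, including $\mathcal E_0$ itself, satisfies

$$
R(\mathcal E)=S(\bar\rho).
$$

**Remarks.** (1) The Pauli ensemble has $\chi=1$ and $R=\log d$. For all the ensembles in the theorem, plain Schumacher compression is optimal. Knowing the labels gives Alice no advantage, and neither do collective extensions.

(2) The theorem covers an open neighbourhood of the Pauli ensemble among ensembles of $2(d^2-1)$ states of rank $d/2$. To convert such an ensemble, rotate each support onto the corresponding Pauli eigenspace. Then, with a small probability, replace the label and the state so as to correct the remaining discrepancy.

(3) It also covers $m$ independent Haar rotations of a fixed state of rank at most $d/2$, with probability tending to one as $m\to\infty$. Partition the unitary group into finitely many small cells of positive measure, and rotate each sample to a uniformly random point of its cell. By the law of large numbers, a replacement with small probability then corrects the weights of the cells.

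**Proof.** The trivial extension gives $R\le S(\bar\rho)$. Since $S(B|U)=S(\bar\rho)-I(U{:}B)$, by Lemma 1 it suffices to prove $I(U{:}B)\le\frac12I(U{:}XB)$ for every extension.

Consider first $\mathcal E_0$. In the invariant case let $s=\lfloor d/2\rfloor$. Given $x$, choose $P$ uniformly among the projectors of rank $s$ whose range contains the support of $\rho_x$. Then choose $Q$ of rank $s$ uniformly in the orthogonal complement. By invariance, $(P,Q)$ is Haar distributed and $\mathbb E[\rho_X|P,Q]=P/s$.

In the Pauli case take $P=(\mathbb 1\pm\Sigma)/2$ and $Q=\mathbb 1-P$. Condition (2) follows from $\sum_{\Sigma\ne\mathbb 1}\Sigma Y\Sigma=d\,\mathbb 1\,\mathrm{Tr}\,Y-Y$.

In both cases apply Lemma 2 to $\omega_{PQ}=\mathbb E[\omega_X|P,Q]$. Joint convexity gives

$$
I(U{:}B)\le\eta\,I(U{:}XB)\quad\text{for every extension of }\mathcal E_0 .\tag{9}
$$

Now let $\mathcal E$ be $\epsilon$-close to $\mathcal E_0$, with $\epsilon\le1/(2d)$. Take an extension of $\mathcal E$ and put $I=I(U{:}XB)$. The instrument turns it into an extension of $\mathcal E_0$ with the same $\tau$. By (9) and data processing,

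$$
D\big(\mathbb E\Theta_x(\omega_x)\,\big\|\,\pi\otimes\tau\big)\le\eta I .
$$

Let $\mathcal D(Y)=\bar\rho\,\mathrm{Tr}\,Y$ and $\delta=2d^2\epsilon$. Since $\|\bar\rho-\pi\|\le\epsilon$, the Choi matrix of $\mathcal D$ is at least $\mathbb 1/(2d)$. The Choi matrix of $\mathrm{id}-\Theta_x$ has norm at most $d\epsilon$. Therefore $\Psi_x=\mathcal D+(\mathrm{id}-\Theta_x)/\delta$ is a channel, and

$$
\mathrm{id}+\delta\mathcal D=\Theta_x+\delta\Psi_x .
$$

Apply this identity to $\omega_x$ and to $\rho_x\otimes\tau$, and average over $x$. Put $\nu=\bar\rho\otimes\tau$, $\Delta=\omega-\nu$ and $\phi(t)=D(\nu+t\Delta\|\nu)$, so that $\phi(1)=I(U{:}B)$. Joint convexity and data processing give

$$
\phi(v)\le v\,(\eta+\delta)\,I,\qquad v=\frac1{1+\delta}.\tag{10}
$$

We compare $\phi(v)$ with $\phi(1)$ by the integral method of Ref. [19]. One has $\phi(0)=\phi'(0)=0$ and $\phi''(t)=\gamma(\nu+t\Delta)$, where

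$$
\gamma(M)=\frac1{\ln2}\int_0^\infty\mathrm{Tr}\big[\Delta(M+y)^{-1}\Delta(M+y)^{-1}\big]\,dy .
$$

The function $\gamma$ is decreasing in the operator order and homogeneous of degree $-1$. Hence $(1-t)\phi''(t)=\gamma\big(\nu+\frac t{1-t}\omega\big)$ decreases on $[0,1)$. So does $(v-t)_+/(1-t)$. Chebyshev's integral inequality then gives

$$
\phi(v)=\int_0^1\frac{(v-t)_+}{1-t}\,(1-t)\phi''(t)\,dt\;\ge\;\big[v+(1-v)\ln(1-v)\big]\,\phi(1).
$$

The bracket tends to one as $\epsilon\to0$. Since $\eta<\frac12$, Eq. (10) yields $\phi(1)\le I/2$ once $\epsilon$ is below a constant depending only on $d$. ∎

Lemma 2 also shows how much an exact formula for all ensembles would have to contain. The entanglement of purification $E_P(\sigma)$ of a state $\sigma$ on $AC$ is the least value of $S(CU)$ over its extensions to $ACU$. Its regularization is $E_P^\infty(\sigma)=\lim_N E_P(\sigma^{\otimes N})/N$ [8]. Hayashi's theorem says that every visible rate is a value of $E_P^\infty$. The next theorem gives a converse reduction.

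**Theorem 3.** Let $\sigma$ be any state on $AC$, with $a=\dim A$, and let $B$ have dimension $d=2^ka$, $k\ge1$. Let $\mathcal E_k$ be the ensemble of states $V\sigma V^\dagger$ on $BC$, where $V:A\to B$ is a Haar random isometry. Then

$$
0\le\log d+E_P^\infty(\sigma)-R(\mathcal E_k)\le2^{1-k}\log a .
$$

**Proof.** Apply the isometries to an optimal extension of $\sigma^{\otimes N}$. The average state has entropy $N\log d+E_P(\sigma^{\otimes N})$, which proves the first inequality.

For the second, we first show that every extension to $BU$ of the ensemble $\{V\sigma^AV^\dagger\}$ satisfies

$$
I(U{:}B)\le I(U{:}X)+2^{1-k}\log a .\tag{11}
$$

Given $X=V$, draw a uniformly random chain of projectors $\mathbb 1=P_0\ge P_1\ge\dots\ge P_k=VV^\dagger$, each having half the rank of the previous one. Put

$$
b_j=I(U{:}B|P_0\dots P_j),\qquad i_j=I(U{:}P_0\dots P_j).
$$

Conditioned on $P_0,\dots,P_j$, the state of $B$ is maximally mixed on the range of $P_j$. For $j<k$, the pair $(P_{j+1},P_j-P_{j+1})$ is Haar distributed in that range. Lemma 2 gives

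$$
b_j\le\tfrac12\,(b_{j+1}+i_{j+1}-i_j).
$$

Iterating, $b_0\le2^{-k}b_k+i_k$. Since $b_k\le2\log a$ and $i_k\le I(U{:}X)$, this proves (11).

Now take any extension of sequences of length $N$ from $\mathcal E_k$. Put $T=C^NU$ and $T_i=TB^{<i}X^{>i}$. We telescope the quantities $I(T{:}B^{\le i}X^{>i})$, as in Ref. [20]. By independence of the letters,

$$
I(T{:}B^N)-I(T{:}X^N)=\sum_i\big[I(T_i{:}B_i)-I(T_i{:}X_i)\big]\le2^{1-k}N\log a .
$$

In the last step we applied (11) for each fixed value of $X^{>i}$ and averaged. Consequently

$$
S(B^NT)=N\log d+S(T)-I(T{:}B^N)\ge N\log d+S(T|X^N)-2^{1-k}N\log a .
$$

For every sequence of labels, undoing the isometries gives an extension of $\sigma^{\otimes N}$. Hence $S(T|X^N)\ge E_P(\sigma^{\otimes N})$, and Eq. (1) completes the proof. ∎

In summary, we have evaluated the visible compression rate for generic sources. When the eigenbases are evenly spread, the rate is fixed by the spectra up to a bounded number of qubits. A code that is optimal to this accuracy purifies each signal below a water level and leaves the rest mixed. For invariant ensembles of rank at most $d/2$, and for ensembles close to them, no extension helps at any block length.

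We have not obtained an exact formula for every ensemble, and the lower bound in (5) is weak when $\Gamma$ is large. Three questions seem natural. What is the constant term in (5) when the rank exceeds $d/2$? What replaces (5) for random ensembles of far fewer than $d^2$ states? Finally, is the visible rate computable to arbitrary precision? By Theorem 3, an exact solution in general would be a solution for the regularized entanglement of purification of all bipartite states.

---

[1] B. Schumacher, Phys. Rev. A **51**, 2738 (1995); R. Jozsa and B. Schumacher, J. Mod. Opt. **41**, 2343 (1994).

[2] H. Barnum, C. A. Fuchs, R. Jozsa and B. Schumacher, Phys. Rev. A **54**, 4707 (1996).

[3] M. Koashi and N. Imoto, Phys. Rev. Lett. **87**, 017902 (2001).

[4] M. Horodecki, Phys. Rev. A **57**, 3364 (1998).

[5] H. Barnum, C. M. Caves, C. A. Fuchs, R. Jozsa and B. Schumacher, J. Phys. A **34**, 6767 (2001).

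[6] M. Horodecki, Phys. Rev. A **61**, 052309 (2000); quant-ph/9905058.

[7] M. Hayashi, Phys. Rev. A **73**, 060301(R) (2006).

[8] B. M. Terhal, M. Horodecki, D. W. Leung and D. P. DiVincenzo, J. Math. Phys. **43**, 4286 (2002).

[9] A. Krohn-Grimberghe, arXiv:2609.29539; Z. Baghali Khanian and A.-R. Negari, arXiv:2610.03630.

[10] A. M. Polloreno, arXiv:2611.33129.

[11] R. Jain, J. Radhakrishnan and P. Sen, in *Proceedings of the 20th IEEE Conference on Computational Complexity* (2005), p. 285; S. Bab Hadiashar and A. Nayak, Quantum **4**, 286 (2020).

[12] S. Kundu and O. Lalonde, arXiv:2602.09428.

[13] J. Levin and G. Smith, arXiv:1906.10150. The infimum in Lemma 1 is their quantity $E_R$.

[14] M. Christandl and A. Winter, IEEE Trans. Inf. Theory **51**, 3159 (2005).

[15] E. H. Lieb, Adv. Math. **11**, 267 (1973).

[16] D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).

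[17] G. Lindblad, Commun. Math. Phys. **28**, 245 (1972).

[18] J. A. Tropp, Found. Trends Mach. Learn. **8**, 1 (2015), Theorem 5.1.1.

[19] L. Gao and C. Rouzé, Arch. Ration. Mech. Anal. **245**, 183 (2022).

[20] I. Csiszár and J. Körner, IEEE Trans. Inf. Theory **24**, 339 (1978).
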